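# A Short Proof of the Liu–Shelah Theorem on Cofinalities of Substructures of $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION.

Fix $0<m<\omega$ and write $\mu=\aleph_m$. Suppose $\varphi$ assigns an infinite regular cardinal $\le\mu$ to each member of a set $A\subseteq\omega\setminus(m+1)$, and put
$$
S_\varphi=\{x\subseteq\omega_\omega : |x|\le\mu \text{ and } \operatorname{cf}(x\cap\omega_k)=\varphi(k)\text{ for all }k\in A\}.
$$
Baumgartner [B] asked when $S_\varphi$ is stationary in $[\omega_\omega]^{\le\mu}$. It always is if $\varphi$ is eventually constant, but other patterns can require large cardinals (see [ACW]). The problem is now viewed as a case of mutual stationarity [FM].

Liu and Shelah [LS] showed that scales of different lengths allow different cofinalities to be prescribed independently. Our main purpose is to give a short and elementary proof of their theorem. We keep their numbering of the theorems.

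**Theorem 3.1.** *Let $A_1,\dots,A_n$ be pairwise disjoint subsets of $\omega\setminus(m+1)$. Let $\lambda_1<\dots<\lambda_n$ be regular cardinals above $\aleph_\omega$ such that $\prod_{k\in A_i}\omega_k$ has true cofinality $\lambda_i$ modulo the finite sets. Let $\kappa_1,\dots,\kappa_n\le\mu$ be infinite regular cardinals, and let $\varphi$ be the function on $\bigcup_iA_i$ with value $\kappa_i$ on $A_i$. Then $S_\varphi$ is stationary.*

The only earlier proof we know is the one in [LS]. It rests on Shelah's theorem that the approachability ideal contains stationary sets [Sh, 1.5]. This supplies coherent sequences, along which one builds an $n$-dimensional system of elementary submodels, each belonging to the later ones.

We need neither the coherent sequences nor the submodels. The condition we impose on the scales passes to subsets, so arbitrary clubs can replace the coherent sequences. Beyond the definition of a scale, the proof uses the pigeonhole principle and the fact that two clubs in an ordinal of uncountable cofinality intersect in a club.

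Several ingredients are borrowed. The order of the construction, longest scale first, is that of [LS]. Intersecting a continuous sequence with a club fixed in advance is a device of Shelah's, familiar from the computation of the cofinality of $[\omega_\omega]^{\mu}$ (see [AM]). Lemma 2.2 is a form of Baumgartner's argument for changing finitely many coordinates ([B], [FM]).

The same preliminaries also give brief proofs of the other two theorems of [LS], which concern games on filters.

**Theorem 4.1.** *Let $\emptyset\ne E\subseteq\omega\setminus(m+1)$. Suppose each $k\in E$ has an $\aleph_k$-complete filter $F_k$ on $\omega_k$, containing the cobounded sets, such that player II has a winning strategy in $GM_\mu(F_k)$. Let $\varphi(k)=\aleph_0$ for $k\in E$ and $\varphi(k)=\mu$ for all other $k>m$. Then $S_\varphi$ is stationary.*

**Theorem 4.2.** *Assume GCH. Let $E\subseteq\omega\setminus(m+1)$ contain no two consecutive numbers, let $\theta<\mu$ be an infinite cardinal, and let $\varphi$, defined on $\omega\setminus(m+1)$, have value $\theta$ off $E$. Suppose each $k\in E$ has an $\aleph_k$-complete filter $F_k$ on $\omega_k$, containing the clubs, such that $W_k=\{\delta<\omega_k:\operatorname{cf}\delta=\varphi(k)\}$ is $F_k$-positive and player II has a winning strategy in $GM'_\theta(F_k)$. Then $S_\varphi$ is stationary.*

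The games are recalled in Definition 4.1. For other proofs and strengthenings of the consistency result that Theorem 4.1 yields, see [CFM] and [BN]. Sections 2 and 3 contain the entire proof of Theorem 3.1.

## 2. PRELIMINARIES.

We use the standard description of stationarity. It suffices to find, for each countable family of finitary functions on $\omega_\omega$, a member of $S_\varphi$ that includes $\mu$ and is closed under the family. Fix such a family, and let $\operatorname{cl}(X)$ be the closure of $X$ under it.

Call $X\subseteq\omega_\omega$ *small* if $|X|\le\mu$. For small $X$ and $k>m$ define
$$
h_k(X)=\sup\{\gamma+1:\gamma\in\operatorname{cl}(X\cup\omega_{k-1})\cap\omega_k\}.
$$
The closure has size $\aleph_{k-1}$, so $h_k(X)<\omega_k$. Clearly $h_k$ is monotone, and $h_k(X)$ is the supremum of $h_k(s)$ over the finite $s\subseteq X$.

Say that $X$ is *$\kappa$-good at $k$* if $h_k(X)$ has cofinality $\kappa$ and $X\cap\omega_k$ is cofinal in it. In that case $\operatorname{cl}(X)\cap\omega_k$ is also cofinal in $h_k(X)$, and so has cofinality $\kappa$. The definition of $h_k$ gives at once:

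$(\dagger)$ Adding a small subset of $\omega_{k-1}$ to $X$ does not change $h_k(X)$, and preserves $\kappa$-goodness at $k$.

So in each theorem *it is enough to find a small $X$ that is $\varphi(k)$-good at every $k\in\operatorname{dom}\varphi$*. Then $\operatorname{cl}(X\cup\mu)$ is the required member of $S_\varphi$.

**Lemma 2.1.** *Let $X$ be small, $k>m$, and let $J$ be a set of ordinals whose order type is an infinite regular cardinal $\kappa$. Suppose $X_\xi\subseteq X$ and $\gamma_\xi\in X\cap\omega_k$, for $\xi\in J$, satisfy:*

1. *$\gamma_\eta\in X_\xi$ whenever $\eta<\xi$;*
2. *$h_k(X_\xi)\le\gamma_\xi$;*
3. *every finite subset of $X$ is contained in some $X_\xi$.*

*Then $X$ is $\kappa$-good at $k$.*

**Proof.** By (1) and (2), the $\gamma_\xi$ are strictly increasing. They lie below $h_k(X)$, and by (2) and (3) they are cofinal in it. $\square$

**Lemma 2.2.** *If some small set is $\varphi(k)$-good at all but finitely many $k\in\operatorname{dom}\varphi$, then some small set is $\varphi(k)$-good at every $k\in\operatorname{dom}\varphi$.*

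**Proof.** Let $k$ be the largest coordinate at which the given set $X$ fails. For $\xi<\varphi(k)$ define recursively
$$
X_\xi=X\cup\{\gamma_\eta:\eta<\xi\},\qquad \gamma_\xi=h_k(X_\xi).
$$
The union of the $X_\xi$ is $\varphi(k)$-good at $k$ by Lemma 2.1. We have added only ordinals below $\omega_k$, so by $(\dagger)$ no coordinate above $k$ is spoiled. Any remaining failure is thus below $k$, and finitely many repetitions finish the proof. $\square$

## 3. AN APPLICATION OF SCALES.

**Theorem 3.1.** *Suppose $A_1,\dots,A_n\subseteq\omega\setminus(m+1)$ are pairwise disjoint, $\prod_{k\in A_i}\omega_k$ has true cofinality $\lambda_i$ modulo the finite sets, and $\aleph_\omega<\lambda_1<\dots<\lambda_n$. If $\varphi$ has domain $\bigcup_i A_i$ and takes a constant infinite regular value $\kappa_i\le\mu$ on each $A_i$, then $S_\varphi$ is stationary.*

**Remark.** Theorem 3.1 of [LS] is the case where $\lambda_i=\aleph_{\omega+i}$, $m>1$ and the $\kappa_i$ are uncountable. Its hypothesis on $\max\operatorname{pcf}$ is not needed. The extensions to other lengths $\lambda_i$ and to countable $\kappa_i$ are indicated in remarks in [LS]. Here they require no additional argument.

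Write $f<^*g$ if $f(k)<g(k)$ for all but finitely many $k$. Put $\lambda_0=0$ and $I_i=[\lambda_{i-1},\lambda_i)$. This interval has order type $\lambda_i$, so we may fix a $<^*$-increasing cofinal sequence $\langle f_\alpha:\alpha\in I_i\rangle$ in $\prod_{k\in A_i}\omega_k$. For $Z\subseteq\lambda_n$ of size at most $\mu$, let
$$
Z^*=\bigcup_{\alpha\in Z}\operatorname{ran}f_\alpha,\qquad
g_i(Z)=\langle h_k(Z^*):k\in A_i\rangle\in\prod_{k\in A_i}\omega_k .
$$
If $Z\subseteq Z'$, then $g_i(Z)\le g_i(Z')$ at every coordinate.

The next lemma selects $\mu$ functions from each scale. Each selected function dominates everything generated by its predecessors in its own scale together with *all* the functions selected from the other scales.

**Lemma 3.1.** *There are sets $D_i\subseteq I_i$ of order type $\mu$ such that, with $D=D_1\cup\dots\cup D_n$,*
$$
g_i\bigl(D\setminus[\alpha,\lambda_i)\bigr)<^*f_\alpha\qquad\text{for all } 1\le i\le n\text{ and }\alpha\in D_i. \tag{1}
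$$

**Proof.** For each $\delta<\lambda_n$ of cofinality $\mu$, fix any club $c_\delta\subseteq\delta$ of order type $\mu$. We choose $\delta_i\in I_i$ and $D_i\subseteq c_{\delta_i}$ for $i=n,n-1,\dots,1$, in that order.

At step $i$ the set $U=D_{i+1}\cup\dots\cup D_n$ is known. Let $P$ be the family of all finite unions of sets $c_\delta$ with $\delta<\lambda_{i-1}$, including the empty union. Then $|P|<\lambda_i$. Choose a strictly increasing continuous sequence $\langle\alpha_\xi:\xi<\mu\rangle$ in $I_i$ such that
$$
g_i\bigl(p\cup\{\alpha_\eta:\eta\le\xi\}\cup U\bigr)<^*f_{\alpha_{\xi+1}}\qquad\text{for all }p\in P\text{ and }\xi<\mu. \tag{2}
$$
This is possible because $\lambda_i>\mu$ is regular and each successor step has fewer than $\lambda_i$ functions to dominate.

Let $\delta_i=\sup_{\xi<\mu}\alpha_\xi$. Since $\operatorname{cf}\delta_i=\mu$ is uncountable,
$$
C=c_{\delta_i}\cap\{\alpha_\xi:\xi<\mu\}
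$$
is a club in $\delta_i$, of order type $\mu$. Let $D_i$ consist of the members of $C$ that have an immediate predecessor in $C$.

When all $n$ steps are done, we check (1), in the notation of step $i$. Let $\alpha\in D_i$, and let $\alpha_\xi$ be its predecessor in $C$. The set $p=c_{\delta_1}\cup\dots\cup c_{\delta_{i-1}}$ belongs to $P$, and
$$
D\setminus[\alpha,\lambda_i)\subseteq p\cup\{\alpha_\eta:\eta\le\xi\}\cup U .
$$
As $\alpha_{\xi+1}\le\alpha$, (1) follows from (2) and the monotonicity of $g_i$. $\square$

**Proof of Theorem 3.1.** Take $D_1,\dots,D_n$ from Lemma 3.1. Since $\mu$ is regular and uncountable, for each $i$ there is one $r_i<\omega$ such that, for $\mu$ many $\alpha\in D_i$, inequality (1) holds at every $k\in A_i\setminus r_i$. Let $Z_i$ consist of the first $\kappa_i$ such $\alpha$. Put $Z=Z_1\cup\dots\cup Z_n$ and $X=Z^*$.

Fix $i$ and $k\in A_i\setminus r_i$. For $\alpha\in Z_i$ let
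$$
X_\alpha=\bigl(Z\setminus[\alpha,\lambda_i)\bigr)^*,\qquad \gamma_\alpha=f_\alpha(k)\in X\cap\omega_k .
$$
The sets $X_\alpha$ form an increasing chain with union $X$, and $\gamma_\beta\in X_\alpha$ for $\beta\in Z_i\cap\alpha$. Since $Z\subseteq D$, the choice of $r_i$ gives $h_k(X_\alpha)<\gamma_\alpha$. By Lemma 2.1, $X$ is $\kappa_i$-good at $k$.

Thus $X$ is $\varphi(k)$-good at all but finitely many $k\in\operatorname{dom}\varphi$, and Lemma 2.2 completes the proof. $\square$

## 4. APPLICATIONS OF GAMES ON FILTERS.

**Definition 4.1** ([LS]). Let $F$ be an $\aleph_k$-complete filter on $\omega_k$. The following games have $\theta$ moves. The *current set* is the intersection of the initial set with all of II's choices so far.

1. In $GM_\theta(F)$ the initial set is $\omega_k$. At each move, I plays a subset of the current set, positive if the current set is, and II chooses a positive subset of it.
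2. In $GM'_\theta(F)$ player I names a positive initial set. At each move, I partitions the current set into fewer than $\aleph_k$ pieces, and II chooses a positive piece.

Player II wins if II can always move and the final current set is unbounded in $\omega_k$.

Below, II always follows a winning strategy. The current set is then positive before each move, and unbounded after any sequence of at most $\theta$ moves. In either game, one move *stabilizes* any function with fewer than $\aleph_k$ values, that is, makes it constant on the current set. In $GM'$, player I partitions into the fibres. In $GM$, player I plays a positive fibre, which exists by completeness.

The first proof treats one level of a tree at a time, as suggested in the concluding remarks of [LS]. A finite recursion then replaces the Rubin–Shelah partition theorem for tagged trees.

**Proof of Theorem 4.1.** Let $\langle a_j:j<\omega\rangle$ list $E$, each member infinitely often. A *node* is a finite sequence $t$ with $t(j)<\omega_{a_j}$ for all $j<|t|$. Attach to each node $t$ its own play of $GM_\mu(F_{a_{|t|}})$.

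List the pairs $(k,\ell)$ with $m<k\notin E$ and $\ell<\omega$ as $\langle(k_\xi,\ell_\xi):\xi<\mu\rangle$, each cofinally often. (If there are none, omit the stages below and take $Y=\emptyset$.) At stage $\xi$ we define an ordinal $\gamma_\xi$. Write $(k,\ell)=(k_\xi,\ell_\xi)$ and $Y_\xi=\{\gamma_\eta:\eta<\xi\}$. Define $\rho(t)<\omega_k$ for nodes of length at most $\ell$, by downward recursion on length:

- If $|t|=\ell$, let $\rho(t)=h_k(Y_\xi\cup\operatorname{ran}t)$.
- If $|t|<\ell$ and $a_{|t|}<k$, let $\rho(t)=\sup_\delta\rho(t^\frown\delta)$.
- If $|t|<\ell$ and $a_{|t|}>k$, stabilize $\delta\mapsto\rho(t^\frown\delta)$ in the play at $t$, and let $\rho(t)$ be the constant value.

Put $\gamma_\xi=\rho(\emptyset)$. Each play receives at most one move per stage.

At the end let $Y=\{\gamma_\xi:\xi<\mu\}$. Recursively choose $b(j)$ in the final set of the play at $b\restriction j$, with
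$$
b(j)\ge h_{a_j}\bigl(Y\cup\operatorname{ran}(b\restriction j)\bigr).
$$
Let $X=Y\cup\operatorname{ran}b$.

If $k\in E$, apply Lemma 2.1 to the ordinals $b(j)$ and the sets $Y\cup\operatorname{ran}(b\restriction j)$ with $a_j=k$. It shows that $X$ is $\aleph_0$-good at $k$.

If $m<k\notin E$, consider the stages $\xi$ with $k_\xi=k$. At such a stage $\rho$ is nonincreasing along $b$, so
$$
h_k\bigl(Y_\xi\cup\operatorname{ran}(b\restriction\ell_\xi)\bigr)\le\gamma_\xi.
$$
By Lemma 2.1, $X$ is $\mu$-good at $k$. $\square$

The second proof stabilizes functions on finite products, in the spirit of the mutual indiscernibles of [CFM] and [K].

**Proof of Theorem 4.2.** The hypotheses give $2^{\aleph_i}<\aleph_j$ for $i<j$ in $E$. For each $i\in E$ start a play of $GM'_\theta(F_i)$ with initial set $W_i$. For $\delta\in W_i$ fix a cofinal set $c_\delta\subseteq\delta$ of order type $\varphi(i)$. For finite $e\subseteq E$ and $d\in\prod_{i\in e}W_i$, put $c(d)=\bigcup_{i\in e}c_{d(i)}$.

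**Claim.** *If $\psi$ is a function on $\prod_{i\in e}W_i$ with fewer than $\aleph_{\min e}$ values, then one move in each play $i\in e$ makes $\psi$ constant on the product of the current sets.*

**Proof of Claim.** For $e=\emptyset$ there is nothing to do. Otherwise let $j=\max e$. The map $\delta\mapsto\psi(\cdot,\delta)$ on $W_j$ has fewer than $\aleph_j$ values. This is the hypothesis if $e=\{j\}$, and otherwise there are at most $2^{\aleph_i}$ values, where $i=\max(e\setminus\{j\})$. Stabilize this map, and apply induction on $|e|$ to its constant value. $\square$

List the pairs $(k,\ell)$ with $m<k\le\ell<\omega$ as $\langle(k_\xi,\ell_\xi):\xi<\theta\rangle$, each cofinally often. At stage $\xi$ write $k=k_\xi$ and $e_\xi=E\cap(k,\ell_\xi]$, and let $Y_\xi$ be the set of ordinals $\gamma_\eta$ defined at earlier stages. We apply the Claim with $e=e_\xi$.

- If $k\notin E$, make $d\mapsto h_k(Y_\xi\cup c(d))$ constant, and call its value $\gamma_\xi$.
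- If $k\in E$, make the map
$$
d\mapsto\{\beta<\omega_k:\operatorname{cl}(Y_\xi\cup c(d)\cup\beta)\cap\omega_k=\beta\}
$$
constant; it has at most $2^{\aleph_k}$ values. The constant value is a club in $\omega_k$. In play $k$, partition the current set by this club. Player II must choose the piece inside it.

Again each play receives at most one move per stage. At the end choose $\delta_i>\omega_{i-1}$ in the final set of play $i$, for each $i\in E$. Let $X$ be the union of the set of all $\gamma_\xi$ with the sets $c_{\delta_i}$. Put
$$
X_\xi=Y_\xi\cup\bigcup\{c_{\delta_i}:i\in E,\ i\le\ell_\xi\},\qquad d_\xi=\langle\delta_i:i\in e_\xi\rangle .
$$
Fix $k>m$ and consider only the stages $\xi$ with $k_\xi=k$. Every finite subset of $X$ lies in one of the corresponding sets $X_\xi$.

If $k\notin E$, then $(\dagger)$ gives $h_k(X_\xi)=h_k(Y_\xi\cup c(d_\xi))=\gamma_\xi$. So $X$ is $\theta$-good at $k$ by Lemma 2.1.

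If $k\in E$, then $X_\xi\cup\omega_{k-1}\subseteq Y_\xi\cup c(d_\xi)\cup\delta_k$, and $\delta_k$ belongs to the club of stage $\xi$. Hence $h_k(X_\xi)\le\delta_k$ for all these $\xi$, and so $h_k(X)\le\delta_k$. Since $c_{\delta_k}\subseteq X$ is cofinal in $\delta_k$, the set $X$ is $\varphi(k)$-good at $k$. $\square$

**Concluding Remarks.** In Lemma 3.1, the set $D_i$ has to be chosen before $D_1,\dots,D_{i-1}$ are known. Because $g_i$ is monotone, there is no need to list these sets, or their initial segments, in advance. It is enough to list fewer than $\lambda_i$ sets of size $\mu$, one of which will contain them. Any choice of the clubs $c_\delta$ provides such a list, and this is why approachability plays no part. The lemma also makes no mention of the $\kappa_i$, so one set $D$ serves for every choice of cofinalities.
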